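\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CCC}{\mathbf C}
\newcommand{\eps}{\varepsilon}
\newcommand{\vfi}{\varphi}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Bohr}{\operatorname{Bohr}}
\newcommand{\Prof}{\operatorname{Prof}}
\newcommand{\Nfd}{\widehat{N}_{\rm fd}^{H-{\rm per}}}
\newcommand{\Nfin}{\widehat{N}_{\rm finite}^{H-{\rm per}}}

\begin{document}

\title[Compactifications of semi-direct products]
{A short proof of Bekka's theorems on Bohr compactifications and
profinite completions of semi-direct products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
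For a semi-direct product $G=N\rtimes H$ of locally compact groups,
Bekka determined the Bohr compactification and the profinite completion
of $G$ from the finite dimensional representations of $N$ whose
$H$-orbit is finite. We give a short proof of both results, in which
such a representation is extended to $G$ merely as a function.
Projective representations, measurability arguments and induced
representations are not needed; beyond linear algebra, we use only that
finite dimensional representations separate the points of a compact
group. The proof is the same for the two compactifications and is valid
for arbitrary topological groups.
\end{abstract}
\subjclass[2020]{22D10; 22C05; 43A60; 20E18}
\maketitle

\section{Introduction}

A topological group $G$ maps in a universal way to a compact group, and
also to a profinite group. Its \textbf{Bohr compactification} is a
compact (Hausdorff) group $\Bohr(G)$, together with a continuous
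homomorphism $\beta_G\colon G\to\Bohr(G)$ with dense image, such that
each continuous homomorphism $f$ from $G$ to a compact group $L$ can be
written as $f=\Bohr(f)\circ\beta_G$ for a continuous homomorphism
$\Bohr(f)\colon\Bohr(G)\to L$. Reading ``profinite'' for ``compact'',
one obtains the \textbf{profinite completion}
$\alpha_G\colon G\to\Prof(G)$ and the homomorphisms $\Prof(f)$.

Throughout, $G=N\rtimes H$ is a \textbf{semi-direct product of
topological groups}: $N$ is a normal subgroup, $H$ is a subgroup, and
multiplication $N\times H\to G$ is a homeomorphism. Thus
\[
p\colon G\to H,\qquad p(nh)=h,
\]
is a continuous homomorphism with kernel $N$. The restrictions of
$\beta_G$ to $N$ and to $H$ induce continuous surjective homomorphisms
\[
\vfi_N\colon\Bohr(N)\to\overline{\beta_G(N)},\qquad
\vfi_H\colon\Bohr(H)\to\overline{\beta_G(H)}.
\]

By a \emph{representation} we mean a continuous homomorphism to some
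unitary group $U(d)$. The conjugate of a representation $\sigma$ of $N$
by $h\in H$ is $\sigma^h\colon n\mapsto\sigma(h^{-1}nh)$. We say that
$\sigma$ has \emph{finite $H$-orbit} if its conjugates fall into
finitely many unitary equivalence classes. Following \cite{Bekka}, we
write $\Nfd$ for the set of classes of irreducible representations of
$N$ with finite $H$-orbit, and $\Nfin$ for the subset of those with
finite image.

For locally compact groups, the next two theorems are the main results
of Bekka's paper \cite{Bekka}. Our purpose is to prove them in a simpler
way.

\begin{thmx}\label{TheoA}
Let $G=N\rtimes H$ be a semi-direct product of topological groups, and
let
\[
C=\bigcap_{\sigma\in\Nfd}\Ker(\Bohr(\sigma)).
\]
\begin{itemize}
\item[(i)] The kernel of $\vfi_N$ is $C$. Hence $\vfi_N$ descends to a
topological isomorphism
$\overline{\vfi_N}\colon\Bohr(N)/C\to\overline{\beta_G(N)}$.
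\item[(ii)] The map $\vfi_H$ is an isomorphism of topological groups.
\item[(iii)] The natural action of $H$ on $\Bohr(N)$ preserves $C$, and
the resulting action on $\Bohr(N)/C$ extends to a continuous action of
$\Bohr(H)$ by automorphisms. For this action,
\[
(\Bohr(N)/C)\rtimes\Bohr(H)\to\Bohr(G),\quad
(xC,y)\mapsto\vfi_N(x)\vfi_H(y),
\]
is a topological isomorphism.
\end{itemize}
\end{thmx}

In the same way, $\alpha_G$ induces
$\psi_N\colon\Prof(N)\to\overline{\alpha_G(N)}$ and
$\psi_H\colon\Prof(H)\to\overline{\alpha_G(H)}$.

\begin{thmx}\label{TheoB}
Let $G=N\rtimes H$ be a semi-direct product of topological groups, and
let
\[
D=\bigcap_{\sigma\in\Nfin}\Ker(\Prof(\sigma)).
\]
Then assertions {\rm (i)--(iii)} of Theorem~\ref{TheoA} hold with
$\Prof,\alpha,\psi,D$ in place of $\Bohr,\beta,\vfi,C$. In particular,
\[
\Prof(G)\cong(\Prof(N)/D)\rtimes\Prof(H).
\]
\end{thmx}

The group $G$ is called \textbf{maximally almost periodic} (MAP) if
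$\beta_G$ is injective, and \textbf{residually finite} (RF) if
$\alpha_G$ is injective. The following criterion appears in \cite{Bekka}
for locally compact groups and in the work of Shulman and Skalski
\cite{SS} for discrete groups.

\begin{corx}\label{CorC}
A semi-direct product $N\rtimes H$ of topological groups is MAP
(respectively, RF) exactly when $H$ is MAP (respectively, RF) and the
points of $N$ are separated by $\Nfd$ (respectively, by $\Nfin$).
\end{corx}

The substance of Theorem~\ref{TheoA} is the inclusion
$\Ker\vfi_N\subset C$. In \cite{Bekka} it is obtained from the
Clifford--Mackey theory \cite{Mackey}. A given $\sigma\in\Nfd$ is
extended, by means of a Borel transversal, to a measurable projective
representation of its stabilizer. The cocycle is shown to come from $H$
and is cancelled by a tensor product. The resulting homomorphism is
continuous by an automatic continuity theorem for locally compact
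groups, and it is then induced to $G$. For Theorem~\ref{TheoB}, a further
normalization by determinants is needed to make the image finite. The
construction of finite dimensional representations in \cite{SS} also
goes through projective representations.

Cocycles arise there because one asks the extension of $\sigma$ to be
multiplicative. But to prove that $\Bohr(\sigma)$ is constant on the
fibres of $\vfi_N$, it is enough to extend $\sigma$ to a continuous
\emph{function} on $\Bohr(G)$. The most obvious candidate,
\[
hn\mapsto\sigma(n),
\]
works: it is bounded, and its right translates span a finite dimensional
space. This is Proposition~\ref{Pro-Function}, which replaces the whole
construction just described.

\begin{remark}\label{Rem-Credit}
\begin{itemize}
\item[(i)] The device of extending matrix coefficients to a semi-direct
product, so that they are constant along the complementary factor, is
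not ours. It belongs to the method by which Hochschild and Mostow extend
linear representations of Lie groups (\cite{HM}; see also
\cite{Dieudonne}). The passage from functions to compact groups is
classical in the theory of almost periodic functions \cite{vN}. Our
contribution is the observation that these ideas give a direct proof of
Theorems~\ref{TheoA} and~\ref{TheoB}; we are not aware of an earlier
proof along these lines.
\item[(ii)] Almost periodic compactifications of semi-direct products
and of extensions were studied before \cite{Bekka}, for instance in
\cite{Landstad}, \cite{Junghenn} and \cite{JM}. The fact that $\Bohr(G)$
and $\Prof(G)$ split is well known, and our third and fourth steps are
the usual argument. Our first step is Clifford's observation that
conjugation permutes the constituents of a restriction. It is also used
in \cite{Bekka}, there combined with induction and Frobenius
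reciprocity.
\item[(iii)] The one theorem on compact groups that we quote, (F2)
below, cannot be avoided: it is the special case of
Theorem~\ref{TheoA}(i) in which $N$ is compact and $H$ is trivial.
\end{itemize}
\end{remark}

Section~\ref{S:Prelim} lists the standard facts we use and establishes
Proposition~\ref{Pro-Function}. The theorems are proved in
Section~\ref{S:Theorems} and the corollary in Section~\ref{S:Cor}. Two
examples in Section~\ref{S:Examples} show that a continuous retraction
$p$ is indispensable.

\section{Preliminaries}\label{S:Prelim}

\subsection{Standard facts on representations}
\begin{itemize}
\item[(F1)] A representation $\tau$ is a finite orthogonal sum
$\sigma_1\oplus\dots\oplus\sigma_k$ of irreducible ones. By Schur's
lemma, every irreducible subrepresentation of $\tau$ is equivalent to
some $\sigma_i$.
\item[(F2)] (Peter--Weyl; see \cite[Chapter 2]{HofMor}.) The
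representations of a compact group separate its points.
\item[(F3)] The representations with finite image of a profinite group
separate its points. Indeed, the regular representations of its
quotients by open normal subgroups already do.
\end{itemize}
The words ``by density'' will refer to the fact that two continuous maps
into a Hausdorff space are equal if they agree on a dense subset.

\subsection{Extension of a representation as a function}

\begin{proposition}\label{Pro-Function}
Let $\sigma\colon N\to U(d)$ be a representation with finite $H$-orbit.
There are a compact group $L$, a continuous homomorphism
$\rho\colon G\to L$ and a continuous map $\eps\colon L\to M_d(\CCC)$
such that
\[
\eps(\rho(n))=\sigma(n)\qquad\text{for all } n\in N.
\]
If $\sigma(N)$ is finite, then $L$ can be taken finite.
\end{proposition}

\begin{proof}
The formula $x\cdot g=p(g)^{-1}xg$ defines a continuous right action of
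$G$ on the space $N=\Ker p$. So $G$ acts linearly on the bounded
continuous maps $f\colon N\to M_d(\CCC)$ by $(gf)(x)=f(x\cdot g)$, and
this action preserves the supremum norm. Let $\Omega$ be the orbit of
the map $\sigma$, and let $V$ be the linear span of $\Omega$. The
elements of $\Omega$ are given by
\begin{equation}\label{Eq-Orbit}
((hn)\sigma)(x)=\sigma(h^{-1}xhn)=\sigma^h(x)\,\sigma(n)
\qquad(h\in H,\ n,x\in N).
\end{equation}
Every $\sigma^h$ is conjugate, by a constant matrix, to one of finitely
many representations $\sigma_1,\dots,\sigma_r$. By \eqref{Eq-Orbit}, the
matrix entries of every element of $\Omega$ are therefore linear
combinations of the $rd^2$ entries of $\sigma_1,\dots,\sigma_r$. Hence
$V$ is finite dimensional. In particular, there is a finite set
$S\subset N$ such that the linear map $f\mapsto f|_S$ embeds $V$ in
$M_d(\CCC)^S$.

Let $\rho\colon G\to GL(V)$ be the action of $G$ on $V$. It is
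continuous, because $g\mapsto f(x\cdot g)$ is continuous for all
$f\in V$ and $x\in S$. The linear isometries of $V$ form a compact
group, being closed and bounded in $\operatorname{End}(V)$. So
$L=\overline{\rho(G)}$ is a compact group. Define
$\eps(T)=(T\sigma)(e)$ for $T\in L$. Then $\eps$ is continuous, and
$\eps(\rho(hn))=\sigma(n)$ by \eqref{Eq-Orbit}.

Finally, \eqref{Eq-Orbit} shows that $f\mapsto f|_S$ embeds $\Omega$ in
$\sigma(N)^S$. If $\sigma(N)$ is finite, then $\rho(G)$ permutes the
finite spanning set $\Omega$ of $V$, and so $L=\rho(G)$ is finite.
\end{proof}

\section{Proof of Theorems~\ref{TheoA} and~\ref{TheoB}}
\label{S:Theorems}

\subsection{Proof of Theorem~\ref{TheoA}}
Write $K=\overline{\beta_G(N)}$. This is a normal subgroup of
$\Bohr(G)$, since it is closed and normalized by the dense subgroup
$\beta_G(G)$.

\medskip
$\bullet$ {\it First step: $C\subset\Ker\vfi_N$.}
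Let $\pi$ be a representation of $\Bohr(G)$, and decompose
$\tau=\pi\circ\beta_G|_N$ into irreducible representations
$\sigma_1\oplus\dots\oplus\sigma_k$. For $h\in H$, the matrix
$\pi(\beta_G(h))$ conjugates $\tau^h$ to $\tau$. By (F1), each
$\sigma_i^h$ is equivalent to some $\sigma_j$, so all $\sigma_i$ belong
to $\Nfd$. By density,
\[
\pi\circ\vfi_N=\Bohr(\sigma_1)\oplus\dots\oplus\Bohr(\sigma_k).
\]
Thus every $\pi$ is trivial on $\vfi_N(C)$, and (F2) gives
$\vfi_N(C)=\{e\}$.

\medskip
$\bullet$ {\it Second step: $\Ker\vfi_N\subset C$.}
Let $\sigma\in\Nfd$, and take $\rho\colon G\to L$ and $\eps$ from
Proposition~\ref{Pro-Function}. Then
\[
\Bohr(\sigma)=\eps\circ\Bohr(\rho)\circ\vfi_N
\]
by density, as both sides send $\beta_N(n)$ to $\sigma(n)$. So
$\vfi_N(x)=e$ implies $\Bohr(\sigma)(x)=\Bohr(\sigma)(e)=I$.

We have shown that $\Ker\vfi_N=C$. A continuous bijection between
compact Hausdorff spaces is a homeomorphism, and (i) follows.

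\medskip
$\bullet$ {\it Third step: proof of (ii).}
Let $q=\Bohr(\beta_H\circ p)\colon\Bohr(G)\to\Bohr(H)$. By density,
\begin{equation}\label{Eq-q}
q(\vfi_N(x))=e\quad\text{and}\quad q(\vfi_H(y))=y
\end{equation}
for all $x\in\Bohr(N)$ and $y\in\Bohr(H)$. Hence the continuous
surjection $\vfi_H$ is injective, which gives (ii).

\medskip
$\bullet$ {\it Fourth step: proof of (iii).}
An element $h\in H$ acts on $\Bohr(N)$ by the continuous automorphism
$\theta_h$ that sends $\beta_N(n)$ to $\beta_N(hnh^{-1})$. By density,
\begin{equation}\label{Eq-theta}
\vfi_N(\theta_h(x))=\beta_G(h)\,\vfi_N(x)\,\beta_G(h)^{-1}
\qquad(x\in\Bohr(N)).
\end{equation}
In particular, $\theta_h$ preserves $C=\Ker\vfi_N$. Let $y\in\Bohr(H)$
act on $K$ by conjugation with $\vfi_H(y)$, and carry this continuous
action over to $\Bohr(N)/C$ by $\overline{\vfi_N}$. By
\eqref{Eq-theta}, $\beta_H(h)$ then acts by $xC\mapsto\theta_h(x)C$, as
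required.

By the definition of the action, $(xC,y)\mapsto\vfi_N(x)\vfi_H(y)$ is a
continuous homomorphism from the compact group
$(\Bohr(N)/C)\rtimes\Bohr(H)$ to $\Bohr(G)$. It is surjective, because
its image is compact and contains $\beta_G(N)\beta_G(H)=\beta_G(G)$. It
is injective: if $\vfi_N(x)\vfi_H(y)=e$, then $y=e$ by \eqref{Eq-q}, and
so $x\in C$ by (i). It is therefore a topological isomorphism. \qed

\subsection{Proof of Theorem~\ref{TheoB}}
Repeat the four steps with $\Prof$, $\alpha$, $\psi$, $D$ and $\Nfin$ in
place of $\Bohr$, $\beta$, $\vfi$, $C$ and $\Nfd$. In the first step,
take only representations $\pi$ with finite image. These suffice by
(F3), and the $\sigma_i$ then have finite image. In the second step,
$\sigma(N)$ is finite, so Proposition~\ref{Pro-Function} provides a
finite group $L$, and $\Prof(\rho)$ is defined. The third and fourth
steps need no other change. \qed

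\section{Proof of the Corollary}\label{S:Cor}

Let $n\in N$ and $h\in H$. Under the isomorphism of
Theorem~\ref{TheoA}(iii), $\beta_G(nh)$ corresponds to
$(\beta_N(n)C,\beta_H(h))$. Thus $\beta_G(nh)=e$ if and only if
$\beta_H(h)=e$ and $\sigma(n)=I$ for all $\sigma\in\Nfd$. This gives the
criterion for MAP. The criterion for RF follows in the same way from
Theorem~\ref{TheoB}. \qed

\section{Examples}\label{S:Examples}

\subsection{A discontinuous retraction}
Even for locally compact $G$, the semi-direct product in
Theorem~\ref{TheoA} must be understood in the topological sense. Let $T$
be the circle group and $T_d$ the same group made discrete. Then
$G=T\times T_d$ is, as an abstract group, the direct product of its
closed subgroups $N=\{1\}\times T_d$ and $H=\{(t,t):t\in T\}$. In
$\Bohr(G)=T\times\Bohr(T_d)$, the closures of their images intersect in
$\{1\}\times\Ker j$, where $j\colon\Bohr(T_d)\to T$ is induced by the
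identity. Since $T$ has discontinuous characters, $j$ is not injective.
So (iii) fails for this decomposition.

\subsection{A non-split extension}
Let $G$ be the real Heisenberg group and $N\cong\mathbf R$ its centre.
An irreducible representation of $G$ of dimension $d$ restricts to $N$
as a scalar character $\chi$. As $N$ consists of commutators, taking
determinants gives $\chi^d=1$, and hence $\chi=1$. By (F2), the map
$\Bohr(N)\to\Bohr(G)$ is trivial. Yet every character of $N$ is fixed by
$G$. So the analogue of (i), with $G$-orbits in place of $H$-orbits,
fails for general extensions.

\end{document}
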